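\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,enumerate,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill $\Box$ \medskip}
\newcommand{\proofitem}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hw}{\hat w}

\begin{document}

\title{On Recognizing Locked Tree Linkages:\\ Locking is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chains in the plane never lock, but trees sometimes do, and it has been open whether locked trees can be recognized in polynomial time. We prove that it is PSPACE-complete to decide whether a tree linkage is locked, that is, whether its space of noncrossing configurations is disconnected. It is also PSPACE-complete to decide whether a given configuration can be flattened. Both results hold for trees with twelve leaves and only one joint of degree greater than two.
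\end{abstract}

\section{Introduction}

A \emph{linkage} is a graph whose edges, the \emph{links}, have prescribed positive lengths. Its vertices are called \emph{joints}. We work in the plane and, as in~\cite{orth}, a linkage comes with a cyclic order of the links around each joint. A \emph{configuration} is a noncrossing straight-line drawing with these lengths and cyclic orders, and a \emph{motion} is a continuous path of configurations. A linkage is \emph{locked} if some two of its configurations are not joined by a motion. A configuration of a tree can be \emph{flattened} if it can be moved so that all links, directed away from a root, point arbitrarily nearly in the same direction.

No chain is locked, by the theorem of Connelly, Demaine and Rote~\cite{cdr}; Streinu~\cite{streinu} gave another proof. Biedl et al.~\cite{trees} found the first locked trees. Later examples have a single joint of degree three~\cite{cdr2}, or only horizontal and vertical links~\cite{orth}, or only eight links~\cite{minimal}. The natural next question is which trees lock. Ballinger et al.~\cite{minimal} state the existence of a polynomial-time characterization as an open problem, and their search for minimal examples was aimed at it.

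The closest earlier result is that of Alt, Knauer, Rote and Whitesides~\cite{akrw}: it is PSPACE-complete to decide whether two \emph{given} configurations of a tree are joined by a motion. This leaves the question of locking open, because two configurations may be joined to each other while both are far from being flattenable. Abel et al.~\cite{abel} prove that rigidity of noncrossing linkages is hard to decide, but that question is trivial for trees. We know of no earlier hardness result for deciding whether a tree is locked.

We show that this problem is PSPACE-complete, and so is the problem of deciding whether a given configuration can be flattened. Thus locked trees have no polynomial-time characterization unless $\mathrm{P}=\mathrm{PSPACE}$. Moreover, neither being locked nor being unlocked has short certificates unless $\mathrm{NP}=\mathrm{PSPACE}$. Lengths and coordinates are rational numbers written in binary. As a corollary, there are unlocked trees that can be flattened only by motions with $2^{N^{\Omega(1)}}$ reversals of direction, where $N$ is the number of links.

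One reduction proves both results. It turns a computation into a tree that has an unflattenable configuration if the computation rejects, and whose configuration space is connected if it accepts. The second half is the main difficulty, since it concerns every configuration of the tree, including all those in which the gadgets are assembled wrongly.

Section~\ref{sec:prelim} collects the tools and explains the idea. Section~\ref{sec:construct} builds the tree, Section~\ref{sec:thin} analyzes its one complicated part, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:concl} lists open problems. Two combinatorial lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

We use four published results.
\begin{enumerate}[(T1)]
\item Every configuration of a chain can be moved to a straight one~\cite{cdr}.
\item Call a configuration of a tree \emph{monotone} if, for some root, every link directed away from the root points into the open right half-plane. Monotone configurations can be flattened~\cite{ksn}. So a configuration can be flattened if and only if it can be moved to a monotone one.
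\item Suppose a simple graph has a noncrossing drawing with $x$-monotone edges. Then it has a noncrossing straight-line drawing in which the vertices have the same abscissae, and in which vertices and edges meet each vertical line through a vertex in the same order as before~\cite{efln,pt,biedl}.
\item Given a quantifier-free description of a semialgebraic set, one can decide in polynomial space whether the set is connected, and whether two given points lie in the same component~\cite{canny88,canny93}.
\end{enumerate}

A \emph{spider} is a tree made of chains, its \emph{legs}, that share an end $O$. The \emph{width} $w$ of a configuration of a leg is the angle it subtends at $O$: the maximum minus the minimum of a continuous branch of the polar angle along the leg. In our spider every second leg is a \emph{wall}, a single link longer than the total length of each leg that is not a wall. Each of those other legs is then confined to the open sector between two walls, so in every configuration
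\begin{equation}\label{eq:sum}
\text{the widths of the legs sum to less than }2\pi .
\end{equation}
This is the only interaction between legs. Indeed, any motions of the separate legs that maintain~\eqref{eq:sum} give a motion of the spider, once we rotate the legs and walls about $O$ so as to share out the spare angle.

\subsection{The Intuition}

Five legs of the spider are the three-link \emph{petals} of Biedl et al.~\cite{trees}. While they are closed, they leave only a tiny angle $W$ for a sixth leg, the \emph{machine}. They can open just when the machine narrows to a slightly smaller angle $W'$. After that, (T1) straightens the legs one at a time. So the spider is unlocked exactly when every configuration of the machine of width less than $W$ can be narrowed below $W'$.

In so thin a sector all links are nearly parallel. Suppose a piece of chain runs out and back, and its end is caught in the corner at its start. If the return path is slightly too long, it must buckle. We give it two very short links, so that it needs extra room at one of two chosen places. It then acts as a token that occupies one of two columns. Many such pieces lie on top of one another, and the room they need in a column adds up. This simulates a PSPACE-hard token game.

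To deal with wrong assemblies, we make the tokens need far less room than the sector offers. They are cramped only because a further buckling piece, the \emph{jack}, presses a long link down on them. The jack can push only if the last joint of the whole chain is caught in the corner at its first joint, and the link lengths allow this only when the chain is folded almost as planned. Otherwise the machine is easy to narrow. The folding errors that remain possible merely delete tokens, and we design the game so that deleting tokens does no harm.

\section{Constructing the Tree}\label{sec:construct}

\subsection{A Token Game}

A \emph{game} has \emph{columns} $1,\dots,m$ and \emph{tokens} $1,\dots,n$. Each token has one or two \emph{options}. An option $o$ lies in a column and has a \emph{size} $s_o$. Two options of the same token lie in different columns, and no column contains more than three options. There are three kinds of token.
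\begin{itemize}
\item An \emph{ordinary} token has two options, both of size 1 or both of size 2.
\item A \emph{fixed} token has one option, of size 2.
\item The single \emph{special} token has an option of size 2 and an option of size $0.08$. The latter lies in the \emph{special column}, whose only other option belongs to a fixed token.
\end{itemize}
A \emph{position} chooses an option for each token, and the \emph{load} of a column is the total size chosen in it. The position is \emph{legal} if all columns but the special one have load at most 2. It is \emph{won} if all columns do. A \emph{play} is a sequence of legal positions, each obtained from the previous one by moving one token. A \emph{subgame} is obtained by deleting any set of tokens.

\begin{lemma}\label{lem:game}
Fix a deterministic polynomial-space Turing machine. From an input one can compute, in polynomial time, a game and a legal start position with the following properties.
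\begin{enumerate}[(i)]
\item If the input is accepted, then in every subgame every legal position can be played to a won position.
\item If the start position can be played to a won position in $k$ moves, then the input is accepted within $k$ steps.
\end{enumerate}
\end{lemma}

The linkage will realize the game in a continuous form. A \emph{fractional position} gives each token $e$ a nonnegative vector $a_e=(a_o)$, indexed by its options, of Euclidean norm $|a_e|=1$. The load of a column is $\sum s_oa_o$, summed over its options. We use the same formula for vectors of any norm. Moving a token along its quarter circle turns a play into a path of fractional positions with loads at most $2.08$. Put $\gamma=10^{-5}/m$.

\begin{lemma}\label{lem:frac}
The following hold in every subgame.
\begin{enumerate}[(i)]
\item If a fractional position $a$ has loads at most $2.1+\gamma$, there are nonnegative vectors $a^*_e$ with $\langle a_e,a^*_e\rangle\ge1$ and with loads at most $2.1-9\gamma$.
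\item Let $2.08\le c\le2.1$. A fractional position with loads at most $c$ can be moved continuously to a legal position, keeping all loads at most $c$.
\end{enumerate}
\end{lemma}

These lemmas are proved in Appendices~\ref{app:game} and~\ref{app:frac}. All constants hidden by $\Oh(\cdot)$ below are absolute. By adding empty columns we may assume that $m$ is large compared with them.

\subsection{The Machine}

The machine begins with a very long link $OA$, the \emph{spoke}. We place $A$ at the origin and $O$ far along the positive $x$-axis. The rest of the machine is described by a \emph{plan}: a sequence of \emph{nodes} with integer abscissae, consecutive nodes being joined by \emph{long} links. See Figure~\ref{fig:plan}.

Let $\Lambda=100m/\gamma$ and $X=2\Lambda+m+1$. Column $j$ sits at abscissa $\Lambda+j$, and we add two empty columns $0$ and $m+1$. A \emph{strand} is a sequence of $m+2$ \emph{grid nodes}, one in each column, traversed leftward or rightward. With abscissae in parentheses, the plan begins
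\[
A\,(0),\ B\,(1),\ E\,(X),\ S_1\,(X{-}3),\ S_2\,(3),\ F\,(2),\ G\,(X{-}2),\ J\,(\Lambda{+}m{+}4).
\]
For each token $e=1,\dots,n$ in turn it continues
\[
\Gamma^1_e,\ P_e\,(\Lambda{-}1),\ \Gamma^2_e,\ T_e\,(\Lambda{+}m{+}2),\ \Gamma^3_e,\ C_e\,(\Lambda{-}1),\ \Gamma^4_e,\ U_e\,(\Lambda{+}m{+}3),
\]
where $\Gamma^1_e,\Gamma^3_e$ are leftward strands and $\Gamma^2_e,\Gamma^4_e$ are rightward strands. It ends with a leftward strand $\Gamma^1_{n+1}$ and the node $Z\,(0)$.

We call $ABE$ the \emph{roof}, the part from $E$ to $F$ the \emph{jack}, $FG$ the \emph{lid}, and the part from $G$ to $Z$ the \emph{tail}. The part from $P_e$ to $C_e$ is the \emph{hairpin} of $e$. The nodes $P_e$ and $C_e$ are \emph{partners}, and so are $A$ and $Z$.

\begin{figure}[th]
\begin{center}
\begin{tikzpicture}[x=0.95cm,y=0.95cm,font=\small]
\draw[->] (0,0)--(11.6,0) node[right]{$O$};
\draw (0,0)--(0.8,4.2)--(11,4.2)--(9.9,3.9)--(9.8,3.1)--(2.1,3.1)--(2,3.8)
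 --(1.4,2.8)--(10.5,2.8)--(9.2,2.4)--(3.8,2.4)--(2.8,1.7)--(3.8,1)--(7.4,1)
 --(8,1.25)--(7.4,1.5)--(6.5,1.35)--(6.45,1.7)--(5,1.35)--(4.95,1.7)--(3.8,1.5)
 --(3.2,1.72)--(3.8,2)--(7.4,2)--(8.7,1.3)--(7.4,0.5)--(3.8,0.5)--(0.35,0.15);
\draw[line width=2pt] (9.9,3.9)--(9.8,3.1) (2.1,3.1)--(2,3.8)
 (6.5,1.35)--(6.45,1.7) (5,1.35)--(4.95,1.7);
\node[left] at (0,0){$A$}; \node[left] at (0.8,4.2){$B$};
\node[right] at (11,4.2){$E$}; \node[left] at (9.8,3.55){$S_1$};
\node[right] at (2.1,3.55){$S_2$}; \node[left] at (1.4,2.8){$F$};
\node[right] at (10.5,2.8){$G$}; \node[below] at (9.2,2.4){$J$};
\node[left] at (2.8,1.7){$P_1$}; \node at (3.85,1.75){$C_1$};
\node at (7.3,1.23){$T_1$}; \node[right] at (8.7,1.3){$U_1$};
\node[above] at (0.5,0.15){$Z$};
\node[above] at (6,4.2){roof}; \node[above] at (6,3.1){jack};
\node at (6,2.6){lid}; \node[below] at (6,0){spoke};
\end{tikzpicture}
\caption{The planned drawing for one token, not to scale. Short links are bold. Further tokens repeat the pattern downward.}
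\label{fig:plan}
\end{center}
\end{figure}

Most nodes are joints, but some are \emph{short} links, planned to point leftward. These are $S_1$, $S_2$ and, for each option $o$ of each token $e$, the node of $\Gamma^3_e$ in the column of $o$. Let $N$ be the number of links after $A$. We set
\[
\delta=\frac{\gamma^2}{K_1},\quad \sigma=\frac{\gamma^2}{K_2},\quad \tau=1-2.1\sigma,\quad
\lambda=\sigma^5,\quad \eps=\lambda^3,\quad D=\frac{NX}{\lambda}.
\]
Here $K_1\ge10^{2N}$ and $K_2\ge10^{2N}/\delta$ are integers with polynomially many digits, specified in Lemma~\ref{lem:interior}. The choice of $K_1$ does not depend on $\delta$, and neither choice depends on $\sigma$.

The link lengths are defined in three steps.
\begin{enumerate}
\item Add an \emph{offset} to the abscissa of each node. The nodes $A,Z$ get offset 0. The other non-grid nodes get $10^{-2},10^{-3},\dots$, with partners sharing an offset. The grid nodes get $10^{-2}\delta,10^{-3}\delta,\dots$. The \emph{nominal length} of a long link is the distance between the resulting abscissae of its nodes. It exceeds $0.9$.
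\item The spoke has length $D$. The links $S_1,S_2$ have length $\lambda^2$. The short link of option $o$ has length $\lambda s_o^2$.
\item Long links have their nominal lengths, with the following corrections of size $\Oh(\lambda)$. Count lengths with the signs of their planned directions. Correct the first link of each hairpin so that the lengths in the hairpin sum to $-\eps^2\sigma^2/(2\lambda)$. Then correct $AB$ so that the lengths from $A$ to $Z$ sum to $-\eps^2\tau^2/\lambda^2$.
\end{enumerate}

In the \emph{planned drawing} all links have their planned directions. From top to bottom it has the roof, the jack, the lid, the strands $\Gamma^1_e,\Gamma^4_e,\Gamma^3_e,\Gamma^2_e$ for $e=1,\dots,n$, the strand $\Gamma^1_{n+1}$, and the spoke. The joint $C_e$ lies in the corner at $P_e$, and $Z$ lies in the corner at $A$. This drawing is noncrossing, because the turn at $P_e$ encloses the turn at $C_e$ and the turn at $U_e$ encloses the turn at $T_e$.

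\subsection{The Petals}

A petal is a leg $Op_1p_2p_3$ with link lengths $1,l_1,l_2$. The joint $p_2$ moves on a circle about $p_1$, and the angle $\psi=\angle p_1Op_2$ is at most $\beta=\arcsin l_1$. We call the part of this circle with $|Op_2|<\cos\beta$ the \emph{inner arc}, and the rest the \emph{outer arc}. As $|Op_2|$ grows, $\psi$ increases on the inner arc and decreases on the outer arc. For an angle $\alpha<\beta$ put $l_2=\cos\alpha-\sqrt{l_1^2-\sin^2\alpha}$. This is the value of $|Op_2|$ at the point of the inner arc with $\psi=\alpha$. Define
\[
W=2\pi-5\alpha,\qquad W'=2\pi-4\alpha-\beta .
\]
We choose rational $l_1,l_2$, with polynomially many digits, such that
\begin{equation}\label{eq:window}
\Bigl|\frac D\eps W-1\Bigr|\le\lambda,\qquad \Bigl|\frac D\eps W'-(1-0.07\sigma)\Bigr|\le\lambda .
\end{equation}
To do so, solve for the angles that make both differences zero and round the resulting lengths. Both $\alpha$ and $\beta$ are extremely close to $72^\circ$, so $l_1\approx0.951$, $l_2\approx0.309$, and
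\[
\sin\beta\cos\beta<l_2<\cos\beta<l_1 .
\]

The spider has twelve legs. Six walls of length $3D$ alternate with the machine and five petals.

Call a petal \emph{closed} if $p_2$ is on the inner arc and $p_3$ is interior to the segment $Op_2$. Call it \emph{free} if it has a motion along which its width never increases and tends to 0. Part~(iii) of the next lemma is essentially the locking argument of~\cite{trees}. We also need to classify all other configurations.

\begin{lemma}\label{lem:petal}
\begin{enumerate}[(i)]
\item Every configuration of a petal can be moved to a free or closed one, exceeding its initial width by an arbitrarily small amount.
\item A closed petal has width in $(\alpha,\beta)$. It can be moved, staying closed, so that its width decreases towards $\alpha$. It can also be made free by a motion of width at most $\beta$.
\item A motion that starts from a closed petal and keeps the width less than $\beta$ keeps the width greater than $\alpha$.
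\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a small perturbation and a reflection, $p_1$ is on the positive $x$-axis and $p_2$ is above it. Turn $p_2p_3$ about $p_2$ so that $\varphi=\angle p_2Op_3$ decreases. This does not increase the width. As the link turns from pointing at $O$ to pointing away from $O$, the angle $\varphi$ rises and then falls if $|Op_2|>l_2$, and only falls otherwise. So we can continue until the link points away from $O$, or points at $O$ with $|Op_2|>l_2$, or is about to collide.

The link cannot reach $p_1$, since $l_2<l_1$, and it does not meet $O$. Its end $p_3$ could reach $Op_1$ only from above, which would increase $\varphi$. So the only possible collision is folding onto $p_2p_1$, and we stop just before it.

In all three cases the width is now $\psi$. Swing $p_2$ along its arc so that $\psi$ decreases, keeping $p_2p_3$ pointing away from $O$, pointing at $O$, or sufficiently close to $p_2p_1$, respectively. This takes the width towards 0, except when the link points at $O$ and $p_2$ is on the inner arc. In that case the petal is closed.

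(ii) Keep $p_2p_3$ pointing at $O$. Move $p_2$ inward until $|Op_2|$ approaches $l_2$, or move it outward onto the outer arc.

(iii) Since $\psi<\beta$, the joint $p_2$ stays on the inner arc. As long as $|Op_2|>l_2$, the angle $\angle Op_3p_2$ stays obtuse: if it became right, then $\sin\varphi=l_2/|Op_2|>l_2/\cos\beta>\sin\beta$, and the width would exceed $\beta$. Hence $|Op_3|^2<|Op_2|^2-l_2^2$. So $|Op_2|$ cannot reach $l_2$, for then $p_3$ would reach $O$. Thus $\psi>\alpha$.
\end{proof}

\section{Thin Configurations}\label{sec:thin}

This section concerns the machine alone, with its spoke held fixed. Call a configuration \emph{thin} if $w<W$, and put $\hw=Dw/\eps$. Write the position of a joint $v$ as $(x_v,\eps y_v)$ and call $y_v$ its \emph{height}. In a thin configuration $|y_v|\le2$, so all links are nearly horizontal. Each link points left or right, and keeps its direction during a thin motion. A link of length $\ell$ whose ends differ in height by $\Delta$ has horizontal extent
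\begin{equation}\label{eq:extent}
\sqrt{\ell^2-\eps^2\Delta^2}=\ell-\frac{\eps^2\Delta^2}{2\ell}+\Oh(\eps^4/\ell^3).
\end{equation}

Let $\xi_v$ be the sum of the nominal lengths of the long links from $A$ to $v$, signed by their actual directions. Then $x_v=\xi_v+\Oh(N\lambda)$, and $N\lambda\le\sigma^4$. The two ends of a short link have the same $\xi$, so $\xi$ is defined on nodes.

\begin{lemma}\label{lem:generic}
Two nodes have values of $\xi$ that differ by more than $\sigma$, unless they are partners and their values are equal. If $\xi_{P_e}=\xi_{C_e}$, the long links of the hairpin all follow the plan or all oppose it. If $\xi_A=\xi_Z$, this is true of each hairpin, and also of the set of all long links outside the hairpins.
\end{lemma}

\begin{proof}
The difference $\xi_v-\xi_u$ is an integer combination of the planned abscissae, with offsets, of the nodes from $u$ to $v$. The two end nodes have coefficient $\pm1$. An inner node has coefficient 0 if its two long links both follow or both oppose the plan, and $\pm2$ otherwise. So each offset has a coefficient of absolute value at most 4. The nonzero offsets are at most $10^{-2}$, and each is at most a tenth of the previous one. Hence the difference is either at least half the smallest offset, which is more than $\sigma$, or it is zero and all nonzero offsets have coefficient 0.

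In the latter case $u$ and $v$ are partners, since otherwise some nonzero offset has an odd coefficient. An inner node without a partner then has coefficient 0, and the coefficients of inner partners $P_e,C_e$ cancel. This gives the remaining claims.
\end{proof}

Partners with equal $\xi$ are \emph{close}. The subchain joining close partners leaves both of them on the same side, left or right. They are \emph{nested} if one of them, the \emph{outer} partner, has two links on that side, and the other lies in the angle between these links. Nested partners remain nested during a thin motion. A short link is \emph{folded} unless both neighbouring links point in its direction.

Let $\Delta_o$ be the height difference along the short link of option $o$, and let $t_e$ be the vector of the numbers $\Delta_o/s_o$ for the options of $e$. Let $\Delta_1,\Delta_2$ be the height differences along $S_1,S_2$.

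\subsection{Conditions for Not Crossing}

Fix a thin configuration. We describe configurations with the same link directions by a vector $z$. Its coordinates are the heights of all joints other than $O$, $A$ and the inner partners, together with one number $\kappa$ for each nested pair. The inner partner $v$ of $u$ is placed by
\[
y_v=y_u+\kappa\,(x_v-x_u).
\]
We work in the box where heights are at most 3 and each $\kappa$ is at most 10 in absolute value. Call a function on this box \emph{negligible} if its absolute value and its Lipschitz constant in the maximum norm are $\Oh(\sigma^4)$. The letter $\eta$ stands for various negligible functions.

By~\eqref{eq:extent}, the abscissae depend on the heights with Lipschitz constant $\Oh(N\eps^2/\lambda^2)$. So the equations for the inner partners form a contraction, and $z$ determines all joints. Moreover $x_v-\xi_v$ is negligible, and so is the height difference of nested partners.

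Our configuration satisfies the following conditions, for a suitable choice of each sign. Each of (a)--(d) reads $g(z)+\eta(z)>0$ for the linear \emph{form} $g$ shown. In a form, the height of an inner partner is replaced by that of its outer partner.
\begin{enumerate}[(a)]
\item If $\xi_v$ is strictly inside the $\xi$-range of a long link or the spoke, then $v$ is on a specified side of that link. The form is $\pm(y_v-\bar y)$, where $\bar y$ is the height of the link at $\xi_v$, interpolated linearly in $\xi$. For the spoke, $\bar y=0$.
\item If $uv$ is a short link and the long link at $u$ extends on the side of $v$, then $v$ is on a specified side of that long link. The form is $\pm(y_v-y_u)$.
\item If $u,v$ are close but not nested, the links at one pass above the links at the other. Precisely, take the least signed height difference between a link at $u$ and a link at $v$, evaluated at those of the abscissae $x_u,x_v$ that both links cover. This must be positive. The form is $\pm(y_v-y_u)$. (Each difference equals the form plus either zero or a slope times $x_v-x_u$. They all agree when $x_u=x_v$, so the error is negligible.)
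\item For a nested pair, $\kappa$ lies strictly between the slopes of the two links at the outer partner. The two forms are differences between $\kappa$ and these slopes, computed using $\xi$ and $y$.
\item For a nested pair, the inner partner lies to the side of the outer partner on which the corner opens.
\end{enumerate}
Conversely, every $z$ that satisfies these conditions, with the same signs, is a configuration. Indeed, by Lemma~\ref{lem:generic}, the conditions fix the vertical order of any two links at both ends of their common $x$-range, except at a joint that they share. These orders agree with those in a noncrossing drawing, so the two links do not cross.

We now make (e) explicit. For close partners $u,v$, let $k$ be the sum of the lengths of the folded short links between them, signed by direction. Lemma~\ref{lem:generic} and the choice of lengths give
\[
x_v-x_u=2k+\Oh(N\eps^2/\lambda^2).
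\]
The number $k$ is an integer multiple of $\lambda/625$ plus $j\lambda^2$, where $j$ is an integer with $|j|\le2$. If $k\ne0$, then $|k|\ge\lambda^2$, and (e) holds throughout the box. If $k=0$ for $P_e,C_e$, then no short link of the hairpin is folded, as all folded ones would point the same way. Likewise, if $k=0$ for $A,Z$, then neither $S_1$ nor $S_2$ is folded. In these cases~\eqref{eq:extent} gives, respectively,
\[
x_{C_e}-x_{P_e}=\pm\frac{\eps^2}{2\lambda}\bigl(|t_e|^2-\sigma^2+\eta\bigr),\qquad
x_Z-x_A=\pm\frac{\eps^2}{2\lambda^2}\bigl(\Delta_1^2+\Delta_2^2-2\tau^2+\eta\bigr).
\]
The sign is plus when the subchain leaves its ends to the right. The joint $Z$ has only one link and cannot be outer. So a nested pair with $k=0$ imposes one of three conditions:
\begin{align}
|t_e|^2-\sigma^2+\eta&>0 &&\text{if $P_e$ is outer (token $e$ is \emph{active}),}\label{eq:act}\\
\sigma^2-|t_e|^2+\eta&>0 &&\text{if $C_e$ is outer,}\label{eq:rev}\\
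\Delta_1^2+\Delta_2^2-2\tau^2+\eta&>0 &&\text{if $A$ is outer (the jack is \emph{active}).}\label{eq:jack}
\end{align}
Finally, the polar angle of $v$ at $O$, measured from the spoke and multiplied by $D/\eps$, is $y_v+\eta$. By~\eqref{eq:window}, thinness therefore amounts to the conditions
\begin{equation}\label{eq:thin}
1-y_u+y_v+\eta>0\qquad\text{for all joints $u,v\ne O$.}
\end{equation}

Call a point of the box \emph{safe} if all forms (a)--(d), and all applicable left sides of \eqref{eq:act}--\eqref{eq:thin} without their terms $\eta$, are at least $\sigma^3$. A safe point is a thin configuration, so a path of safe points is a thin motion. The given configuration may be arbitrarily close to self-touching. The next lemma lets us leave it nonetheless.

\begin{lemma}\label{lem:segment}
Let $z$ be the given configuration and let $z^*$ be safe. Suppose that $\langle t_e,t_e^*\rangle\ge\sigma^2+\sigma^3$ for each active token, and that $\Delta_1\Delta_1^*+\Delta_2\Delta_2^*\ge2\tau^2+\sigma^3$ if the jack is active. Then the segment from $z$ to $z^*$ is a thin motion.
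\end{lemma}

\begin{proof}
Let $z_q=(1-q)z+qz^*$, and let $g+\eta>0$ be one of the conditions. If $g$ is affine or concave, then $g(z_q)\ge(1-q)g(z)+q\sigma^3$. Otherwise $g=|t|^2-c$ for a linear map $t$ and a constant $c$, and
\begin{align*}
g(z_q)&=(1-q)^2g(z)+2q(1-q)(\langle t,t^*\rangle-c)+q^2g(z^*)\\
&\ge(1-q)^2g(z)+q\sigma^3 .
\end{align*}
Let $r$ be $1-q$ or $(1-q)^2$, accordingly. As $\eta$ is negligible, $|\eta(z_q)-r\eta(z)|=\Oh(q\sigma^4)$. Hence $(g+\eta)(z_q)\ge r\,(g+\eta)(z)+q\sigma^3/2>0$.
\end{proof}

\begin{lemma}\label{lem:interior}
There is a vector $z^\circ$ of maximum norm at most $K_2$ at which all forms (a)--(d) are at least 1, and every short link that is not folded has height difference 0. If the jack is active, $K_2$ may be replaced by $K_1$.
\end{lemma}

\begin{proof}
Take a narrow vertical slab around each value of $\xi$. Consider the connected pieces of the configuration in one slab, counting a nested pair as a single piece. They all reach a common side of the slab and are ordered from bottom to top. Collapse the slab to a line and the pieces to points in this order. We obtain a noncrossing drawing with $x$-monotone edges and with vertices at the abscissae $\xi$. Its graph is the simple graph in which short links are contracted and nested partners are identified.

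Straighten this drawing by (T3), and apply a vertical shear and translation to put the spoke on the axis. Choose each $\kappa$ between its two slopes. Then the forms (a), (c) and (d) are positive. Give each folded short link a tiny height difference of its original sign. This makes the forms (b) positive too. After scaling, all forms are at least 2.

So the required linear system is feasible. Its coefficients are rationals of polynomial size, determined by the nominal lengths and the link directions. By Cramer's rule it has a solution of norm at most $2^{\mathrm{poly}}$, with a computable bound that is the same for all configurations. We take $K_2$ to be at least this bound.

Now suppose that the jack is active. Then $AB$ points right. By Lemma~\ref{lem:generic}, all long links follow the plan, except that some hairpins may be reversed as a whole. In particular the chain passes through every grid node without turning back. Let $\bar\xi$ be defined like $\xi$, but with the offsets of grid nodes set to 0, so that $|\xi-\bar\xi|\le\delta$. The proof of Lemma~\ref{lem:generic} shows that nodes with equal $\bar\xi$ are partners or are both grid nodes, and that distinct values of $\bar\xi$ differ by much more than $\delta$.

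We may therefore repeat the argument with slabs around the values of $\bar\xi$. It gives a vector at which the same forms, with coefficients computed from $\bar\xi$, are at least 2. The bound on its norm does not depend on $\delta$, and we take $K_1$ to be at least this bound. Returning from $\bar\xi$ to $\xi$ changes each form by $\Oh(\delta K_1)=\Oh(\gamma^2)<1$.
\end{proof}

\subsection{Narrowing the Machine}

\begin{lemma}\label{lem:inactive}
A thin configuration whose jack is not active has a thin motion to a configuration with $w<W'$.
\end{lemma}

\begin{proof}
Start from $10\sigma z^\circ$. For each active token, change the height of one end of each of its short links so that $t_e^*=2\sigma t_e/|t_e|$. Call the result $z^*$. No height changes by more than $4\sigma$, so the forms (a) remain at least $2\sigma$. The forms (b)--(d) do not involve the joints changed. Tokens subject to~\eqref{eq:rev} have $t_e^*=0$. All heights are at most $10\sigma K_2+4\sigma<1/4$ in absolute value. Thus $z^*$ is safe and has $w<W'$. By~\eqref{eq:act}, $\langle t_e,t^*_e\rangle=2\sigma|t_e|\ge1.9\sigma^2$ for each active token, so Lemma~\ref{lem:segment} applies.
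\end{proof}

When the jack is active we may assume, by reflection, that $AB$ lies above the spoke.

\begin{lemma}\label{lem:active}
Consider a thin configuration with active jack. From bottom to top it has the spoke, the tail, the lid, the jack and the roof. Moreover
\begin{equation}\label{eq:steps}
|\Delta_1|+|\Delta_2|\ge2\tau-\Oh(\sigma^2),
\end{equation}
and in each column, summing over the options of active tokens,
\begin{equation}\label{eq:load}
\sum|\Delta_o|\le\hw-\tau+\gamma\sigma/2 .
\end{equation}
\end{lemma}

\begin{proof}
The long links follow the plan up to reversal of hairpins, and a reversed hairpin stays to the right of abscissa $\Lambda-m-5$. So all joints after $A$ have $x>0$, and the chain stays above the spoke. All heights lie in $[0,\hw+\Oh(\sigma^4)]$. With~\eqref{eq:jack} this gives $|\Delta_i|=1-\Oh(\sigma)$ for $i=1,2$. Now~\eqref{eq:steps} follows from
\[
(|\Delta_1|+|\Delta_2|)^2=2(\Delta_1^2+\Delta_2^2)-(|\Delta_1|-|\Delta_2|)^2 .
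\]

The chain after $E$ stays to the left of $E$ and ends under the roof, so it is all under the roof. Its last link runs from column 0 to $Z$, and has height $\Oh(1/\Lambda)$ where $x\le4$. If this link passed above $F$, it would also pass above $S_2$, contradicting $|\Delta_2|=1-\Oh(\sigma)$. So it passes below $F$. The part of the tail to the right of $F$ is connected and lies within the $x$-ranges of the lid and the jack. It therefore lies below both. In particular $G$ is below the jack, and hence so is the lid.

Let $h_i\ge0$ be the height of the lid under $S_i$. Then $|\Delta_i|\le\hw-h_i+\Oh(\sigma^4)$, and~\eqref{eq:steps} gives
\[
(h_1+h_2)/2\le\hw-\tau+\Oh(\sigma^2)\le2.2\sigma .
\]
The columns are within distance $m$ of the midpoint of $S_1$ and $S_2$. Above them the height of the lid differs from $(h_1+h_2)/2$ by at most $3\sigma m/\Lambda=0.03\gamma\sigma$.

It remains to see that the demands of the tokens add up. If $e$ is active, then its hairpin is not reversed, and $\Gamma^3_e$ runs between $\Gamma^1_e$ and $\Gamma^2_e$. Let $e,e'$ both be active, with $P_e$ to the left of $P_{e'}$. Then $C_e$ is also to the left of $P_{e'}$, so $\Gamma^3_e$ runs above both or below both of $\Gamma^1_{e'}$ and $\Gamma^2_{e'}$. Thus any two active short links in a column are separated by a strand without short links. Such a strand has slopes $\Oh(\sigma)$, as it lies under the lid. The nodes in a column are within $\Oh(\delta)$ of one another in abscissa. Hence $\sum|\Delta_o|$ exceeds the height of the lid by at most $\Oh(\delta\sigma)$, which proves~\eqref{eq:load}.
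\end{proof}

Still assuming that the jack is active, we now construct safe points. Suppose we are given vectors $t_e$ for the active tokens and a number $h\ge0$ such that
\begin{equation}\label{eq:data}
\begin{gathered}
|t_e|\ge(1+\gamma)\sigma\ \text{ for each active token},\qquad h\le(2.1-6\gamma)\sigma,\\
\textstyle\sum s_o|t_{e,o}|\le h\ \text{ in each column}.
\end{gathered}
\end{equation}
Put $h'=h+\tau+2\gamma\sigma$, and define a vector $p$ as follows.
\begin{itemize}
\item The joints $F,G$ have height $h$, and $B,E$ have height $h'$. The ends of $S_i$ have heights $h$ and $h'$, in the order that preserves the sign of $\Delta_i$.
\item In each column go through the strands from bottom to top, with a running height that starts at 0. At the short link of an option $o$ of an active token $e$, raise the running height by $s_o|t_{e,o}|$. Give the two ends of this link the old and new heights, so that $\Delta_o=s_ot_{e,o}$. Give every other joint in the column the running height.
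\item All remaining heights, and all $\kappa$, are 0.
\end{itemize}
Let $z(t,h)=p+(\gamma\sigma/K_1)\,z^\circ$. It depends continuously on $t$ and $h$.

\begin{lemma}\label{lem:stack}
The point $z(t,h)$ is safe and has $\hw\le h+\tau+5\gamma\sigma$.
\end{lemma}

\begin{proof}
At $p$, the forms (b)--(d) are nonnegative. So is every form (a) that does not compare two parts of the tail, by the order in Lemma~\ref{lem:active}. For two parts of the tail, the form is nonnegative if computed from $\bar\xi$. This is because the strands are weakly ordered in each column, while all heights after $G$ vanish in the two empty columns and beyond them. Heights in the tail are $\Oh(\sigma)$, so the form computed from $\xi$ is at least $-\Oh(\delta\sigma)$.

At $z(t,h)$ every form is therefore at least $\gamma\sigma/K_1-\Oh(\gamma^2\sigma/K_1)\ge\sigma^3$. Adding $z^\circ$ does not change the height differences along short links that are not folded. So \eqref{eq:act}--\eqref{eq:jack} hold with the required margin. Any two heights differ by at most $h'+2\gamma\sigma\le1-2\gamma\sigma$, which gives the margin in~\eqref{eq:thin} and the bound on $\hw$.
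\end{proof}

The proofs of Lemmas~\ref{lem:interior} and~\ref{lem:stack} use only the link directions and the vertical orders. They therefore apply to the planned drawing, in which the jack and all tokens are active. Let $a$ be the start position of the game. The \emph{start configuration} of the machine is $z(t,h)$ for the planned drawing, with $t_e=(1+\gamma)\sigma a_e$ and $h=(2.1-6\gamma)\sigma$. It has $\hw\le1-\gamma\sigma$.

\begin{lemma}\label{lem:machine}
If the input is accepted, every thin configuration has a thin motion to a configuration with $w<W'$. If it is rejected, every thin motion from the start configuration keeps $w>W'$.
\end{lemma}

\begin{proof}
Suppose the input is accepted. By Lemma~\ref{lem:inactive} we may assume that the jack is active. Consider the subgame formed by the active tokens, and put $a_o=|t_{e,o}|/|t_e|$. By \eqref{eq:act} and~\eqref{eq:load}, this fractional position has loads at most $2.1+\gamma$. Take $a^*$ from Lemma~\ref{lem:frac}(i), and note that $|a_e^*|\ge1$. Let $t^*_e=(1+\gamma)\sigma a_e^*$, with each coordinate given the sign that it has in $t_e$ (plus, if it is zero there).

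Then~\eqref{eq:data} holds for $t^*$ and $h=(2.1-6\gamma)\sigma$. We also have
\[
\langle t_e,t_e^*\rangle\ge(1+\gamma)\sigma|t_e|\ge\sigma^2+\sigma^3,\qquad
(|\Delta_1|+|\Delta_2|)(\tau+2\gamma\sigma)\ge2\tau^2+\sigma^3,
\]
by \eqref{eq:act} and~\eqref{eq:steps}. So Lemma~\ref{lem:segment} moves the machine to $z(t^*,h)$.

From now on we move through the safe points of Lemma~\ref{lem:stack}, by varying $a^*$ with the signs held fixed. Shrink each $a^*_e$ to a unit vector. Move to a legal position by Lemma~\ref{lem:frac}(ii), with $c=2.1-9\gamma$. Play to a won position by Lemma~\ref{lem:game}(i). Finally lower $h$ to $2(1+\gamma)\sigma$. Now $\hw\le1-0.1\sigma+7\gamma\sigma$, so $w<W'$ by~\eqref{eq:window}.

For the second claim, consider a thin motion from the start configuration. The jack and all tokens remain active. We derive a play from the start position by the following rule. Each token stays at its current option $o$ until $|t_{e,o}|$ falls to $0.705\sigma$, and then moves to its other option. By~\eqref{eq:act}, the other coordinate exceeds $0.709\sigma$ in absolute value at that moment, and fixed tokens never have to move. By uniform continuity there are finitely many moves. Simultaneous moves are made one at a time.

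Every chosen option has $|t_{e,o}|\ge0.705\sigma$. Since $3\cdot0.705>2.1+\gamma$, inequality~\eqref{eq:load} shows that every position is legal. As long as the position is not won, the special token is in the special column, where
\[
\sum|\Delta_o|\ge\bigl(2+0.08\cdot0.705-\Oh(\sigma^2)\bigr)\sigma>2.056\sigma .
\]
Then~\eqref{eq:load} gives $\hw>1-0.05\sigma$, so $w>W'$. If the input is rejected, the position is never won, by Lemma~\ref{lem:game}(ii).
\end{proof}

\section{Locking is PSPACE-Complete}\label{sec:main}

\begin{theorem}\label{thm:main}
The following problems are PSPACE-complete.
\begin{enumerate}[(i)]
\item Given a tree linkage with rational lengths, decide whether it is locked.
\item Given a configuration of a tree linkage with rational coordinates, decide whether it can be flattened.
\end{enumerate}
Both remain so for spiders with twelve legs, eleven of which have at most three links.
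\end{theorem}

\begin{proof}
The set $\mathcal C$ of configurations and its subset $\mathcal M$ of monotone configurations have quantifier-free descriptions of polynomial size. By (T4), problem (i) is in PSPACE. By (T2), a configuration $c\in\mathbb R^d$ can be flattened if and only if $(c,0)$ and $(c,1)$ lie in the same component of
\[
(\mathcal C\times\{0\})\cup(\mathcal M\times[0,1])\cup(\mathbb R^d\times\{1\}).
\]
So problem (ii) is in PSPACE too.

For hardness, apply Lemma~\ref{lem:game} to a Turing machine for a PSPACE-complete language, and build the spider of Section~\ref{sec:construct}. Its \emph{start configuration} has the machine in its start configuration and all petals closed, each of width $\alpha+\gamma\sigma\eps/(10D)$. This satisfies~\eqref{eq:sum}.

All lengths are rationals of polynomial size. The vector $z^\circ$ can be found by linear programming, so the start configuration can be computed to any polynomial number of digits. Since the machine is at a safe point, all clearances are at least $2^{-\mathrm{poly}}$. Rounding the link directions to rational unit vectors therefore gives a rational configuration in the same component. As PSPACE is closed under complement, it suffices to prove the following two claims.

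\proofitem{If the input is rejected, the start configuration cannot be flattened, and the spider is locked.}
Consider a motion from the start configuration. As long as all petals have width less than $\beta$, they have width greater than $\alpha$, by Lemma~\ref{lem:petal}(iii). By~\eqref{eq:sum} the machine is then thin, and by Lemma~\ref{lem:machine} its width exceeds $W'$. If some petal reached width $\beta$, then at the first such moment the widths would sum to at least $W'+4\alpha+\beta=2\pi$. This contradicts~\eqref{eq:sum}.

So all petals keep width greater than $\alpha$. The configurations with straight legs are thus out of reach, and the spider is locked. Also, consecutive walls always make an angle less than $2\pi-4\alpha<\pi/2$. Hence no five walls point from $O$ into a common open half-plane, and the configuration never becomes monotone.

\proofitem{If the input is accepted, the spider is not locked, and every configuration can be flattened.}
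Take any configuration. The inequality~\eqref{eq:sum} is strict, so by Lemma~\ref{lem:petal}(i) we can make each petal free or closed.

Suppose all five are closed. Then the machine is thin, and Lemma~\ref{lem:machine} gives a thin motion that ends with $w<W'$. By compactness its width stays bounded away from $W$. So we can perform this motion after bringing the widths of the petals close enough to $\alpha$. Afterwards we narrow the petals further if necessary. Since $w+4\alpha+\beta<2\pi$, there is now room to make one petal free, by Lemma~\ref{lem:petal}(ii).

So we may assume that some petal is free, and we make it very narrow. The machine always has width $\Oh(\lambda)$, because it lies within distance $NX$ of $A$ apart from its spoke. Since $4\beta<2\pi-1$, there is room to make the remaining closed petals free as well.

Now straighten the machine and then the petals, one at a time. A leg together with a wall is a chain, so (T1) gives a motion that straightens the leg and avoids that wall. During this motion the width of the leg is less than $2\pi$, and by compactness it is bounded away from $2\pi$. Each other leg is straight or is a free petal. We can therefore make the other legs narrow enough beforehand to maintain~\eqref{eq:sum}.

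Thus every configuration can be moved to one with straight legs. These all have the same cyclic order, so they are joined to one another by motions, and some of them are monotone.
\end{proof}

The construction also gives a lower bound that needs no complexity assumption.

\begin{corollary}
For infinitely many $N$ there is an unlocked spider with $N$ links and a configuration with the following property. In every motion that flattens it, the angle between some two links changes between increasing and decreasing $2^{N^{\Omega(1)}}$ times.
\end{corollary}

\begin{proof}
Use a Turing machine that counts to $2^k$ on inputs of length $k$ and then accepts. The spider is unlocked and has size polynomial in $k$. Consider a motion that flattens its start configuration. By the proof of Theorem~\ref{thm:main}, the machine reaches width $W'$ and is thin until then. The play derived in Lemma~\ref{lem:machine} is won by that time, so it has at least $2^k$ moves, by Lemma~\ref{lem:game}(ii). Some token moves at least $2^k/n$ times. For one of its options, $|t_{e,o}|$ passes back and forth between $0.705\sigma$ and $0.709\sigma$ a number of times that is $\Omega(2^k/n)$. Finally, $t_{e,o}$ is a strictly monotone function of the angle between the corresponding short link and the spoke.
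\end{proof}

\section{Conclusion}\label{sec:concl}

A tree with two leaves is never locked, while for trees with twelve leaves the question is PSPACE-complete. Trees with three leaves can lock~\cite{cdr2}. Is it already PSPACE-complete to recognize them? Our machine is a single chain, and the other eleven legs serve only to confine it and then release it.

The ratios between our link lengths are exponentially large. Does the problem stay hard when the lengths are polynomially bounded integers?

Finally, we have used the prescribed cyclic order at $O$ to keep the legs apart. One may instead give only the lengths, and ask whether the tree is locked for some choice of cyclic orders. Our proof does not settle this version.

\appendix

\section{Proof of Lemma~\ref{lem:game}}\label{app:game}

The gates below are those of the constraint logic of Hearn and Demaine~\cite{hd}. The use of a clock to control unintended states follows Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{gkmp}.

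\proofitem{A clocked computation.}
A \emph{state} is a bit string consisting of a configuration of the Turing machine and a counter. The range of the counter exceeds the number of configurations. Define a map $f$ on states as follows. It fixes the accepting states. Any other state with a full counter goes to the initial state $u_0$, whose counter is zero. In all remaining cases $f$ increments the counter and performs one step, leaving invalid and rejecting configurations unchanged.

If the input is accepted, every orbit of $f$ reaches an accepting state. The number of iterations needed to reach one, possibly infinite, differs by at most one between $u$ and $f(u)$. We write states as \emph{codewords}, with every bit doubled.

\proofitem{A subgraph of the cube.}
Consider bit strings $x=(u,v,c)$, where $c$ has two bits. Call $x$ a \emph{solution} in the following four cases.
\begin{center}
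\begin{tabular}{ll}
$c=00$: $u$ is a codeword; & $c=01$: $u$ is a codeword and $v=f(u)$;\\
$c=11$: $v$ is a codeword; & $c=10$: $v$ is a codeword and $u=f(v)$.
\end{tabular}
\end{center}
Its \emph{label} is $u$ in the first row and $v$ in the second. Two solutions are \emph{adjacent} if they differ in one bit. Adjacent solutions have equal labels, or labels of which one is the image of the other under $f$.

Every solution has a neighbour. Also, from any solution we can walk to one whose label is the next iterate, by adjusting the unconstrained string and advancing $c$ through $00,01,11,10$. So if the input is accepted, every solution is connected to one with an accepting label. Conversely, a walk of length $k$ from $x_0=(u_0,u_0,00)$ to such a solution implies acceptance within $k$ steps.

\proofitem{Two circuits.}
We use circuits of AND and OR gates whose inputs are constants and the literals $x_i,\neg x_i$. Let $\Psi$ be the OR, over all $i$, of a circuit that does not read the literals of $x_i$ and tests whether both values of $x_i$ give solutions. Then $\Psi(x)$ is true exactly for the solutions. If $x$ has a neighbour in direction $i$, then $\Psi$ remains true when both literals of $x_i$ are made false. Let $\Psi'$ test whether $x$ is a non-solution or has an accepting label. Both circuits have polynomial size.

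\proofitem{The game.}
Each literal, constant and gate is a column. The variable $x_i$ is a token of size 2, which sits in the column of its false literal. Each wire is a token, which is \emph{on} when it sits at its source and \emph{off} when it sits at its destination. The sizes are as follows.
\begin{center}
\begin{tabular}{lll}
column & input wires & output wires\\ \hline
literal or constant & none & 1\\
AND & 1, 1 & 2\\
OR & 1, 1 & 1\\
split & 2 & 1, 1\\
relay & 1 (or 2) & 2 (or 1, respectively)
\end{tabular}
\end{center}
Splits provide fan-out, and relays reconcile sizes. A false constant also holds a fixed token. In each case the load is at most 2 exactly when every output that is on is justified by the literal, the constant, or the inputs that are on.

The output wire of $\Psi$ ends in a column with a fixed token, so it must always be on. The output wire of $\Psi'$ ends in the column that contains the option of size 2 of the special token. In the \emph{canonical position} of a solution $x$, exactly the wires that are true under $x$ are on, and the special token is in the special column. The start position is the canonical position of $x_0$.

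\proofitem{Proof of (ii).}
In a legal position, the variable tokens define a string $x$, and by induction every wire that is on is true under $x$. Hence $x$ is a solution, and a play induces a walk among the solutions. In a won position the output of $\Psi'$ is on, so the label is accepting.

\proofitem{Proof of (i).}
In the full game we can pass between the canonical positions of solutions adjacent in direction $i$. First switch off, in reverse topological order, the wires that become false when both literals of $x_i$ are false. Then move the token $x_i$, and switch on the true wires in topological order. At a solution with an accepting label we can move the special token and win. So every canonical position can be won. These plays remain valid when tokens are deleted.

Now take a legal position of a subgame that is not won. The special token is then present and in the special column. Read off $x$, giving deleted variables arbitrary values. Switch on all true wires in topological order. This is legal, because a deleted token adds no load.

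If $\Psi'(x)$ is true, its output wire is now on or deleted, and we win by moving the special token. Otherwise $x$ is a solution, and we switch off all false wires in reverse topological order. This is legal too. When a false wire enters a gate, either the outputs of that gate are off or deleted, or the gate is an OR whose other input is on or deleted. We have reached the canonical position of $x$, restricted to the subgame, and from there we can win. \hfill$\Box$

\section{Proof of Lemma~\ref{lem:frac}}\label{app:frac}

\proofitem{Proof of (i).}
Suppose there is no such $a^*$. By linear programming duality there are prices $\pi_j\ge0$ on the columns, summing to 1, such that
\[
\sum_e\ \min_{o:\,a_o>0}\frac{p_o}{a_o}\ \ge\ 2.1-9\gamma .
\]
Here $o$ ranges over the options of $e$, and $p_o$ is $s_o$ times the price of the column of $o$. Put $d_e=\sum_op_oa_o-\min_o p_o/a_o$, which is nonnegative since $\sum_oa_o^2=1$. If $L_j$ is the load of column $j$ under $a$, then
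\[
\sum_ed_e+\sum_j\pi_j\,(2.1+\gamma-L_j)\le10\gamma,
\]
and all terms are nonnegative. Let $j$ be a column of largest price. Then $\pi_j\ge1/m$, so $L_j\ge2.1-10^{-4}$. In particular $j$ is not special.

Consider an option $o$ in column $j$ with $b=a_o<0.702$. Its token $e$ has another option $o'$, with coordinate $b'=\sqrt{1-b^2}$ and with $p_{o'}\le p_o$. Hence
\[
10\gamma\ge d_e\ge p_ob+p_{o'}b'-\frac{p_{o'}}{b'}=p_ob-\frac{p_{o'}b^2}{b'}\ge p_ob\Bigl(1-\frac b{b'}\Bigr)\ge\frac{s_ob}{71m}.
\]
So this option contributes at most $0.0071$ to $L_j$. The options in column $j$ with $a_o\ge0.702$ have total size at most 2, because sizes there are integers and $3\cdot0.702>2.1+\gamma$. Therefore $L_j\le2+3\cdot0.0071$, a contradiction.

\proofitem{Proof of (ii).}
The fractional positions with loads at most $c$ form a compact semialgebraic set, so its components are compact and path-connected. For each token call an option with largest coordinate \emph{major}, and the other one, if any, \emph{minor}. In the given component choose a point that minimizes the sum of the minor coordinates. If this sum is zero, the point is a legal position. Otherwise call a token \emph{split} if its minor coordinate is positive.

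Suppose the major option of some split token lies in the special column, or in a column with no positive minor coordinate. Move this token entirely to its major option. In the first case the load there is at most $2.08$. In the second, the major options in the column have total size at most 2, since $3/\sqrt2>2.1$, so the load stays at most 2. This contradicts minimality.

Now draw an arc for each split token, from the column of its minor option to the column of its major option. By the previous paragraph, every arc ends in a non-special column from which another arc starts. So there is a simple directed cycle, and its tokens are ordinary. Decrease the minor contribution $s_oa_o$ of every token on the cycle by the same small amount. On the unit circle the larger coordinate rises by at most as much as the smaller one falls, so no load increases. This again contradicts minimality. \hfill$\Box$

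\end{document}
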